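\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FN}{\mathbb{F}_N}
\newcommand{\FHT}{\mathbb{F}_N^{\mathrm{HT}}}
\newcommand{\FHJ}{\mathbb{F}_N^{\mathrm{HJ}}}
\newcommand{\XN}{\mathbb{X}_N}
\newcommand{\YN}{\mathbb{Y}_N}
\newcommand{\BN}{\mathbb{B}_N}
\newcommand{\GHT}{\Gamma^{\mathrm{HT}}}
\newcommand{\GHJ}{\Gamma^{\mathrm{HJ}}}

\title{A short proof of the functional central limit theorems\\
for single-stage sampling designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

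\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the functional central limit theorems of Boistard,
Lopuha\"a and Ruiz-Gazen for the Horvitz--Thompson and H\'ajek empirical
processes. The population is held fixed, and tightness is deduced from one
algebraic inequality and a halving argument. The proof allows random inclusion
probabilities, a vanishing sampling fraction and an arbitrary distribution
function. It also shows that the conditions on second and third order
correlations, and the positive definiteness conditions, are not needed for weak
convergence.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many survey statistics, such as quantiles and poverty rates, are smooth
functionals of a weighted empirical distribution function. Their limit
distributions follow from the delta-method once a functional central limit
theorem (FCLT) is available. The obstacle to such a theorem is tightness. The
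inclusion indicators are dependent, and their law may itself depend on the
values in the population.

Several FCLT's exploit the structure of a particular design. Exchangeability
within strata is used in~\cite{BW07,SW13}, and Poisson sampling, rejective
sampling and designs close to these are treated in~\cite{BCC17,Con14,Pas19}.
Boistard, Lopuha\"a and Ruiz-Gazen~\cite{BLR} obtained an FCLT without such
structure. Besides a one-dimensional CLT and convergence of covariances, they
assume bounds on the inclusion probabilities and on the correlations of orders
two, three and four. Their proof expands a mixed fourth moment of two increments,
estimates each pattern of coinciding indices separately, and applies Theorem~13.5
of~\cite{Bil99} to uniform variables. A quantile transformation then gives the
general case.

A different route, through a multiplier inequality, was proposed by Han and
Wellner~\cite{HW21}. It requires inclusion probabilities bounded away from zero,
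which excludes a vanishing sampling fraction. Moreover, Popov~\cite{Pop26} has
shown that their inequality and their Donsker theorem can fail when the design
depends on variables related to the outcome. He repairs both by means of the
Bednorz--Lata{\l}a theorem, under a conditional subgaussian assumption that is not
among the hypotheses of~\cite{BLR}. To our knowledge, the original proof is the
only one that covers the theorems of~\cite{BLR} as stated.

The purpose of this paper is to give a simpler proof. It rests on the fact that an
unsampled unit makes only a very small negative contribution to the centered
Horvitz--Thompson sum. Hence the sum of the absolute contributions of a set of
units is controlled by their signed sum $S$. In Newton's identity for $S^4$, all
terms with a repeated index are then bounded \emph{pointwise} by a polynomial of
degree three in $|S|$, and are absorbed by $S^4$. One expectation remains, and it
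is exactly the one that the fourth order condition bounds. The same observation
starts a short induction which gives a maximal inequality. Since this inequality
holds for every ordering of a fixed population, we may sort the units by their
values. No case analysis of mixed moments, no moment criterion for tightness and no
quantile transformation is needed.

The tools have precedents. That products over distinct indices control the moments
of a sum is the principle behind Pisier's $p$-orthogonal sums~\cite{Pis00} and the
Type~IV superorthogonality of Gressman, Pierce, Roos and Yung~\cite{GPRY}. There
the bound is in terms of the sum of squares. We eliminate that sum by an estimate
in the spirit of the variance bound of~\cite{BD00}. The halving argument is
classical, see~\cite{Ser70,Mor76}, and so is the use of monotonicity at the finest
scale, see~\cite[Section~22]{Bil68}. The treatment of finite dimensional
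distributions and the reduction of the H\'ajek process follow~\cite{BLR}, and the
conditioning argument that joins design and model is that of~\cite{RS05}. What we
add is the way these ideas combine, and the resulting removal of hypotheses.

Section~\ref{sec:notation} describes the setting. The theorems are stated in
Sections~\ref{sec:HT} and~\ref{sec:HJ}, and are specialized to deterministic
inclusion probabilities in Section~\ref{sec:example}.
Section~\ref{sec:discussion} comments on the hypotheses. The proofs are in
Section~\ref{sec:proofs}; they use no result from~\cite{BLR}.

\section{Notations and assumptions}
\label{sec:notation}

Let $Y_1,Y_2,\ldots$ be i.i.d.\ real random variables on
$(\Omega,\mathfrak F,\PP_m)$, with an arbitrary c.d.f.\ $F$. For each $N$, a
design is a probability measure $\PP_d=\PP_d(\cdot,\omega)$ on $\{0,1\}^N$ that
depends measurably on $\omega$. It is the law of the inclusion indicators
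$\xi_1,\ldots,\xi_N$. The dependence on $\omega$ is unrestricted, so designs built
from auxiliary variables, as in~\cite{BLR,RS05}, are included. The joint law of
population and sample is $\PP_{d,m}$, with expectation $\E_{d,m}=\E_m\E_d$. Put
\[
\pi_i=\E_d\xi_i>0,\qquad \pi_{ij}=\E_d\xi_i\xi_j,\qquad n=\sum_{i=1}^N\pi_i\le N .
\]
All of these may depend on $N$ and $\omega$.

Let $\FN$ be the empirical c.d.f.\ of $Y_1,\ldots,Y_N$ and let
$\widehat N=\sum_{i=1}^N\xi_i/\pi_i$. The Horvitz--Thompson and H\'ajek empirical
c.d.f.'s are
\[
\FHT(t)=\frac1N\sum_{i=1}^N\frac{\xi_i}{\pi_i}\one\{Y_i\le t\},
\qquad
\FHJ(t)=\frac{N}{\widehat N}\,\FHT(t),
\]
with $\FHJ=0$ if the sample is empty. For bounded measurable $f$ and $g$, define
\[
w_i=\frac{\sqrt n}{N}\Big(\frac{\xi_i}{\pi_i}-1\Big),
\qquad
L_N(f)=\sum_{i=1}^N w_if(Y_i),
\]
\[
\Gamma_N(f,g)=\E_d\big[L_N(f)L_N(g)\big]
=\frac{n}{N^2}\sum_{i=1}^N\sum_{j=1}^N
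\frac{\pi_{ij}-\pi_i\pi_j}{\pi_i\pi_j}f(Y_i)g(Y_j).
\]
We write $f_t=\one_{(-\infty,t]}$, $g_t=f_t-F(t)$ and
$\Gamma_F(s,t)=F(s\wedge t)-F(s)F(t)$.

Weak convergence, denoted by $\rightsquigarrow$, is under $\PP_{d,m}$, in the space
$\ell^\infty(\R)$ with the uniform norm, and to a tight limit;
see~\cite[Chapter~18]{vdV98}. Our processes lie in the closed subspace of bounded
c\`adl\`ag functions, hence so do their limits. Uniform convergence implies
Skorohod convergence. By the continuous mapping theorem, each result below
therefore also holds in $D(\R)$ with the Skorohod topology, which is the
formulation of~\cite{BLR}.

\section{FCLT's for the Horvitz--Thompson empirical processes}
\label{sec:HT}

For tightness we assume that there are constants $K_1,K_3>0$ such that,
$\omega$-a.s.\ and for all $N$,
\begin{itemize}
\item[(C1$'$)] $N\pi_i/n\ge K_1$ for all $i$;
\item[(C4$'$)]
$\E_d(\xi_i-\pi_i)(\xi_j-\pi_j)(\xi_k-\pi_k)(\xi_l-\pi_l)\le K_3n^2/N^4$
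for all distinct $i,j,k,l$.
\end{itemize}
Conditions (C1) and (C4) of~\cite{BLR} are the two-sided versions of these
inequalities. For the finite dimensional distributions we assume the following.
\begin{itemize}
\item[(HT1)] Let $f$ be a finite linear combination of the $f_t$ and the constant
$1$, such that $\Gamma_N(f,f)$ converges a.s.\ to a positive constant. Then,
$\omega$-a.s., $L_N(f)/\sqrt{\Gamma_N(f,f)}\to N(0,1)$ in distribution under
$\PP_d$.
\item[(HT2)] There is a deterministic function $\GHT$ such that, for all $s,t$,
$\Gamma_N(f_s,f_t)\to\GHT(s,t)$, $\omega$-a.s.
\end{itemize}
Condition (HT2) is that of~\cite{BLR}. Their (HT1) asks for the same CLT for
general bounded i.i.d.\ variables in place of $f(Y_i)$, and so implies ours.

\begin{theorem}
\label{th:HTFN}
Suppose that (C1$'$), (C4$'$), (HT1) and (HT2) hold. Then $\sqrt n(\FHT-\FN)$
converges weakly to a centered Gaussian process with covariance function $\GHT$.
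\end{theorem}

To center at $F$, we also need
\begin{itemize}
\item[(HT3)] $n/N\to\lambda\in[0,1]$, $\omega$-a.s.
\end{itemize}

\begin{theorem}
\label{th:HTF}
Suppose that (C1$'$), (C4$'$) and (HT1)--(HT3) hold. Then $\sqrt n(\FHT-F)$
converges weakly to a centered Gaussian process with covariance function
$\GHT+\lambda\Gamma_F$.
\end{theorem}

\begin{remark}
\label{rem:compare}
These results contain Theorems~3.1 and~3.2 of~\cite{BLR}. Those theorems assume in
addition a bound (C3) on third order correlations, positive definiteness (HT4) in
the case of Theorem~3.2, and
\begin{itemize}
\item[(C2)] $|\pi_{ij}-\pi_i\pi_j|\le K_3n/N^2$ for all $i\ne j$, $\omega$-a.s.
\end{itemize}
They write the covariance as $\lim_N\E_m\Gamma_N(f_s,f_t)$. Under (C1$'$) and (C2),
\begin{equation}
\label{eq:cov}
\E_dw_i^2\le\frac1{K_1N},\qquad
|\E_dw_iw_j|\le\frac{K_3}{K_1^2N^2}\quad(i\ne j).
\end{equation}
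So $\Gamma_N(f_s,f_t)$ is bounded, and that limit equals $\GHT(s,t)$ by dominated
convergence.
\end{remark}

\section{FCLT's for the H\'ajek empirical processes}
\label{sec:HJ}

As in~\cite{BLR}, condition (HT2) is now replaced by its centered version.
\begin{itemize}
\item[(HJ2)] There is a deterministic function $\GHJ$ such that, for all $s,t$,
$\Gamma_N(g_s,g_t)\to\GHJ(s,t)$, $\omega$-a.s.
\end{itemize}

\begin{theorem}
\label{th:HJ}
Suppose that $n\to\infty$, $\omega$-a.s., and that (C1$'$), (C4$'$), (HT1) and
(HJ2) hold. Then
\begin{itemize}
\item[(i)] $\sqrt n(\FHJ-\FN)$ converges weakly to a centered Gaussian process
with covariance function $\GHJ$;
\item[(ii)] if (HT3) holds, $\sqrt n(\FHJ-F)$ converges weakly to a centered
Gaussian process with covariance function $\GHJ+\lambda\Gamma_F$.
\end{itemize}
\end{theorem}

Under (C2) we again have $\GHJ(s,t)=\lim_N\E_m\Gamma_N(g_s,g_t)$, so this contains
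Theorems~4.2 and~4.3 of~\cite{BLR}. Their positive definiteness condition (HJ4) is
not required, and neither is convergence of $\Gamma_N(1,1)$.

\section{Deterministic inclusion probabilities}
\label{sec:example}

When the inclusion probabilities are not random, the covariances are explicit.

\begin{proposition}
\label{prop:det}
Suppose that the $\pi_i$ and $\pi_{ij}$ are deterministic, that (C1$'$) and (C2)
hold, and that
\[
\frac n{N^2}\sum_{i=1}^N\Big(\frac1{\pi_i}-1\Big)\to\mu_1\in\R,
\qquad
\frac n{N^2}\sum_{i\ne j}\frac{\pi_{ij}-\pi_i\pi_j}{\pi_i\pi_j}\to\mu_2\in\R .
\]
Then (HT2) and (HJ2) hold, with
$\GHT(s,t)=\mu_1F(s\wedge t)+\mu_2F(s)F(t)$ and $\GHJ=\mu_1\Gamma_F$.
\end{proposition}

Consequently Propositions~3.1, 3.2, 4.1 and~4.2 of~\cite{BLR} are special cases of
the theorems above, and the assumption $\mu_1>0$ in two of them can be omitted.

\section{Discussion}
\label{sec:discussion}

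The one-dimensional CLT (HT1) remains an assumption, to be checked for each design.
Some restriction on the dependence beyond finite dimensional convergence is also
unavoidable: in~\cite[Appendix~B]{Pop26} all $\pi_i$ equal $1/2$ and the finite
dimensional distributions converge, but tightness fails. We do not claim that
(C4$'$) is necessary.

In fact (C4$'$) enters the proofs only once, in~\eqref{eq:ED}. The theorems
therefore remain true if it is replaced by the averaged condition that, for some
constant $K$, $\omega$-a.s.,
\[
\sum_{\substack{i,j,k,l\in A\\ \text{distinct}}}\E_d\,w_iw_jw_kw_l
\le K\Big(\frac{|A|}N+\frac1n\Big)^2
\qquad\text{for all $N$ and all } A\subset\{1,\ldots,N\}.
\]

\section{Proofs}
\label{sec:proofs}

We use the following general characterization of weak
convergence~\cite[Theorem~18.14]{vdV98}. A sequence of processes $Z_N$ with bounded
paths converges weakly in $\ell^\infty(\R)$ to a tight limit if and only if
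\begin{itemize}
\item[(a)] its finite dimensional distributions converge, and
\item[(b)] for all $\varepsilon,\eta>0$ there is a finite partition
$T_1,\ldots,T_k$ of $\R$ with
\[
\limsup_{N\to\infty}\,
\PP^*\Big(\max_j\sup_{s,t\in T_j}|Z_N(s)-Z_N(t)|\ge\varepsilon\Big)\le\eta .
\]
\end{itemize}
Here $\PP^*$ is outer probability. By taking common refinements, one sees that (b)
is preserved under sums.

In the next two lemmas $N$ and $\omega$ are fixed, and the inequalities (C1$'$) and
(C4$'$) hold at $\omega$. We write $\|\cdot\|_4$ for the norm of $L^4(\PP_d)$, and
$C,C_1,C_2$ for constants depending only on $K_1$ and $K_3$. For a set $A$ of units
let $W(A)=\sum_{i\in A}w_i$.

The numbers $N\pi_i/n$ have average one, so $K_1\le1$. Together with $n\le N$, this
gives
\begin{equation}
\label{eq:range}
w_i\ge-\frac{\sqrt n}N,\qquad |w_i|\le\frac1{K_1\sqrt n}.
\end{equation}
The first inequality implies $|w_i|\le w_i+2\sqrt n/N$. Summing over $A$, we obtain
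the estimate on which everything rests:
\begin{equation}
\label{eq:key}
\sum_{i\in A}|w_i|\le W(A)+2\sqrt n\,\frac{|A|}N .
\end{equation}

\begin{lemma}
\label{lem:moment}
For every set $A$ of units, $\|W(A)\|_4\le C_1(|A|/N+1/n)^{1/2}$.
\end{lemma}

\begin{proof}
Put $S=W(A)$ and $p_\nu=\sum_{i\in A}w_i^\nu$, and let $D$ be the sum of
$w_iw_jw_kw_l$ over all ordered quadruples of distinct elements of $A$. Newton's
formula for the fourth elementary symmetric polynomial $D/24$ reads
\[
S^4=D+6S^2p_2-3p_2^2-8Sp_3+6p_4 .
\]
Let $r=K_1^{-1}(2|A|/N+1/n)^{1/2}$. By~\eqref{eq:range} we have $|w_i|\le r$, so
that $|p_3|\le rp_2$ and $p_4\le r^2p_2$. By~\eqref{eq:range} and~\eqref{eq:key},
\[
p_2\le\frac1{K_1\sqrt n}\sum_{i\in A}|w_i|
\le\frac{|S|}{K_1\sqrt n}+\frac{2|A|}{K_1N}\le r(|S|+r).
\]
Hence, for every sample,
\begin{equation}
\label{eq:pointwise}
S^4\le D+(6S^2+8r|S|+6r^2)\,p_2\le D+6r(|S|+r)^3 .
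\end{equation}
By (C1$'$) and (C4$'$), each term of $D$ has expectation at most $K_3/(K_1N)^4$.
Since $|A|\le N$,
\begin{equation}
\label{eq:ED}
\E_dD\le K_3\Big(\frac{|A|}{K_1N}\Big)^4\le K_3r^4 .
\end{equation}
Take expectations in~\eqref{eq:pointwise}. By the inequalities of Jensen and
Minkowski, the finite number $z=\|S\|_4/r$ satisfies $z^4\le K_3+6(z+1)^3$. Thus $z$
is bounded in terms of $K_3$.
\end{proof}

For a list $A=(i_1,\ldots,i_m)$ of distinct units, let
$M(A)=\max_{0\le h\le m}|w_{i_1}+\cdots+w_{i_h}|$.

\begin{lemma}
\label{lem:max}
For every such list, $\|M(A)\|_4\le C_2(|A|/N+1/n)^{1/2}$.
\end{lemma}

\begin{proof}
Let $q=\lceil N/n\rceil$, so that $N/n\le q\le2N/n$. If $|A|\le2^\ell q$ with
$\ell\ge0$, Lemma~\ref{lem:moment} gives $\|W(A)\|_4\le c\sqrt{2^\ell/n}$, where
$c=\sqrt3\,C_1$. With $c'=5c+4$, we show by induction on $\ell$ that
\[
\|M(A)\|_4\le c'\sqrt{2^\ell/n}\qquad\text{whenever } |A|\le2^\ell q .
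\]
For $\ell=0$ this follows from~\eqref{eq:key}, which gives
$M(A)\le|W(A)|+4/\sqrt n$. If $|A|\le2^{\ell+1}q$, cut $A$ into an initial part $A'$
and a final part $A''$, each of length at most $2^\ell q$. Then
\[
M(A)\le|W(A')|+\big(M(A')^4+M(A'')^4\big)^{1/4}.
\]
Therefore $\|M(A)\|_4\le(c+2^{1/4}c')\sqrt{2^\ell/n}$, and
$c+2^{1/4}c'\le\sqrt2\,c'$ because $1/5+2^{1/4}<\sqrt2$. This completes the
induction. Finally, the least $\ell\ge0$ with $|A|\le2^\ell q$ satisfies
$2^\ell/n\le1/n+2|A|/N$.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:HTFN}}
Let $\XN=\sqrt n(\FHT-\FN)$, so that $\XN(t)=L_N(f_t)$. We verify (a) and (b).

\emph{Step 1: finite dimensional distributions.}
Let $f=\sum_ja_jf_{t_j}$ be a finite linear combination. Under $\PP_d$, the variable
$L_N(f)=\sum_ja_j\XN(t_j)$ has mean zero and variance $\Gamma_N(f,f)$. By (HT2),
this variance converges a.s.\ to $\sigma^2=\sum_{j,l}a_ja_l\GHT(t_j,t_l)$. Using
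(HT1) if $\sigma^2>0$ and Chebyshev's inequality if $\sigma^2=0$, we find that,
$\omega$-a.s.,
\begin{equation}
\label{eq:fidi}
L_N(f)\to N(0,\sigma^2)\quad\text{in distribution under }\PP_d .
\end{equation}
Bounded convergence gives $\E_{d,m}e^{\mathrm iL_N(f)}\to e^{-\sigma^2/2}$ for all
choices of the $a_j$. This proves (a), with the stated Gaussian limit.

\emph{Step 2: oscillations.}
Fix an integer $k\ge2$. Let $\tau_j=\inf\{t:F(t)\ge j/k\}$ for $0<j<k$, and put
$\tau_0=-\infty$, $\tau_k=\infty$. The sets $T_j=[\tau_{j-1},\tau_j)\cap\R$, some of
which may be empty, partition $\R$. Define
\[
\Delta_{N,k}=\max_j\sup_{s,t\in T_j}|\XN(s)-\XN(t)| ,
\]
which is measurable because $\XN$ is right continuous. Let $A_j$ be the list of
units with $\tau_{j-1}<Y_i<\tau_j$, sorted by increasing $Y_i$, with ties broken by
index. This list depends on $\omega$ only. Since
$\PP_m(\tau_{j-1}<Y_1<\tau_j)\le1/k$, the law of large numbers gives
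$\lim_N|A_j|/N\le1/k$ a.s.

An increment of $\XN$ within $T_j$ is a sum of $w_i$ over consecutive entries of
$A_j$. Hence $\Delta_{N,k}\le2\max_jM(A_j)$, and Lemma~\ref{lem:max} yields
\[
\E_d\Delta_{N,k}^4\le16\,C_2^4\sum_{j=1}^k\Big(\frac{|A_j|}N+\frac1n\Big)^2 .
\]
By Markov's inequality and bounded convergence,
\begin{equation}
\label{eq:osc}
\limsup_{N\to\infty}\,\PP_{d,m}\big(\Delta_{N,k}\ge\varepsilon,\ n>k\big)
\le\frac{C}{k\varepsilon^4}.
\end{equation}
If $n\to\infty$ a.s., this is (b), and the proof is complete.

\emph{Step 3: the degenerate case.}
The theorem does not assume that $n\to\infty$. Suppose first that $\GHT(t,t)>0$ for
some $t$. By~\eqref{eq:range} we have $\XN(t)\ge-\sqrt n$, whereas the limit law
in~\eqref{eq:fidi} for $f=f_t$ is unbounded below. So $n\to\infty$ a.s., and we are
done.

Otherwise $\XN(t)\to0$ in probability for every $t$. Put $J=\one\{n\le k\}$. Taking
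expectations in~\eqref{eq:key} gives $\E_d|w_i|\le2\sqrt n/N$. Hence, for
$\tau_{j-1}<s<t<\tau_j$,
\[
\E_{d,m}\,J\,\big|W(A_j)-\XN(t)+\XN(s)\big|
\le2\sqrt k\;\PP_m\big(Y_1\in(\tau_{j-1},\tau_j)\setminus(s,t]\big).
\]
The right side does not depend on $N$, and tends to zero as $s\downarrow\tau_{j-1}$
and $t\uparrow\tau_j$. It follows that $JW(A_j)\to0$ in probability, which is
trivially true when $\tau_{j-1}=\tau_j$. By~\eqref{eq:key},
\[
J\Delta_{N,k}\le\max_j\Big(J|W(A_j)|+2\sqrt k\,\frac{|A_j|}N\Big)
\le\frac2{\sqrt k}+o_P(1).
\]
So for $k>4/\varepsilon^2$ the restriction $n>k$ can be removed
from~\eqref{eq:osc}, and (b) holds in this case too.
\hfill$\Box$

\paragraph{Proof of Theorem~\ref{th:HTF}}
Write $\sqrt n(\FHT-F)=\XN+\BN$, where $\BN=\sqrt n(\FN-F)$. Donsker's
theorem~\cite[Theorem~19.3]{vdV98} states that $\sqrt N(\FN-F)$ converges weakly to
a tight centered Gaussian process with covariance function $\Gamma_F$. By (HT3),
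$\BN$ converges weakly to $\sqrt\lambda$ times this process. Thus $\XN$ and $\BN$
both satisfy (b), and so does their sum.

For (a), take $f$ and $\sigma^2$ as in Step~1 and put $H_N=\sum_ja_j\BN(t_j)$. Since
$H_N$ depends on $\omega$ only, \eqref{eq:fidi} and bounded convergence give
\[
\E_{d,m}e^{\mathrm i(L_N(f)+H_N)}
=\E_m\big[e^{\mathrm iH_N}\,\E_de^{\mathrm iL_N(f)}\big]
=e^{-\sigma^2/2}\,\E_me^{\mathrm iH_N}+o(1).
\]
The limit is therefore centered Gaussian, and the two covariance functions add.
\hfill$\Box$

\paragraph{Proof of Theorem~\ref{th:HJ}}
Let $R_N=\sum_{i=1}^Nw_i=\sqrt n(\widehat N/N-1)$. As $n\to\infty$,
Lemma~\ref{lem:moment} shows that $R_N=O_P(1)$, and hence that $\widehat N/N\to1$ in
probability. Consider
\[
\YN(t)=L_N(g_t)=\XN(t)-F(t)R_N .
\]
Step~1, with $g_t$ and (HJ2) in place of $f_t$ and (HT2), gives~\eqref{eq:fidi} and
(a) for $\YN$. On each $T_j$ the function $F$ varies by at most $1/k$, so $\YN$
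varies by at most $\Delta_{N,k}+|R_N|/k$. Step~2 used only (C1$'$) and (C4$'$), so
\eqref{eq:osc} is available and gives (b). Thus $\YN$ converges weakly, with
limiting covariance function $\GHJ$. Under (HT3), the proof of
Theorem~\ref{th:HTF} shows that $\YN+\BN$ converges weakly, with limiting covariance
function $\GHJ+\lambda\Gamma_F$.

On the event $\widehat N>0$, whose probability tends to one,
\begin{align*}
\sqrt n(\FHJ-F)&=\frac N{\widehat N}(\YN+\BN),\\
\sqrt n(\FHJ-\FN)&=\frac N{\widehat N}\,\YN+\Big(\frac N{\widehat N}-1\Big)\BN .
\end{align*}
Moreover $\sup_t|\BN(t)|=O_P(1)$, by Donsker's theorem and $n\le N$. Both parts now
follow from Slutsky's lemma.
\hfill$\Box$

\paragraph{Proof of Proposition~\ref{prop:det}}
Let $|f|,|g|\le1$. The coefficients $\E_dw_iw_j$ of $\Gamma_N(f,g)$ are
deterministic, so
\[
\E_m\Gamma_N(f,g)\to\mu_1\E_m[f(Y_1)g(Y_1)]+\mu_2\,\E_mf(Y_1)\,\E_mg(Y_1).
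\]
By~\eqref{eq:cov}, changing a single $Y_i$ changes $\Gamma_N(f,g)$ by at most $C/N$.
McDiarmid's inequality~\cite{McD89} states that a function of $N$ independent
variables, which changes by at most $c$ when one of them is changed, deviates from
its mean by more than $\varepsilon$ with probability at most
$2\exp(-2\varepsilon^2/(Nc^2))$. For $c=C/N$ this is summable in $N$. By the
Borel--Cantelli lemma, $\Gamma_N(f,g)$ converges a.s.\ to the limit displayed above.
It remains to take $(f,g)=(f_s,f_t)$ and $(f,g)=(g_s,g_t)$.
\hfill$\Box$

\end{document}
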